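\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bCP}{\overline{\mathbb{CP}}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}

\newtheorem{df}{Definition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{lem}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}

\begin{document}

\title[Symplectic building blocks of least size]{Symplectic building blocks of least size from 3-fold sums and Luttinger surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldridge and Kirk constructed three symplectic 4-manifolds, of Euler characteristic $6$, $10$ and $6$, which contain surfaces that can be used to control fundamental groups of symplectic sums. We lower these numbers to $4$, $8$ and $4$, and show that the new values are optimal. In particular we construct: (1) minimal symplectic exotic copies of $S^2\times S^2$ and $\CP^2\#\bCP^2$ containing a square zero symplectic surface of genus 2 with simply connected complement; (2) a telescoping triple with Euler characteristic $4$ and signature zero. As applications, all finitely generated free groups and all abelian groups with two generators are realized with Euler characteristic $4$, and every finitely presented group with $r$ relations is realized with signature zero and Euler characteristic $4\lceil r/2\rceil+4$.
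\end{abstract}

\maketitle

\section{Introduction}

This article determines how small the symplectic building blocks of Baldridge and Kirk \cite{BK} can be made. Size is measured by the Euler characteristic $e$. Their blocks $X$, $B$ and $X_1$ have $e=6$, $10$ and $6$, and signature $\sigma=-2$.

We replace them with the following minimal symplectic manifolds, all of signature zero.
\begin{itemize}
\item Manifolds $X$ and $X'$, homeomorphic but not diffeomorphic to $S^2\times S^2$ and to $\CP^2\#\bCP^2$. Each contains a square zero symplectic surface of genus 2 whose complement is simply connected, and a nullhomologous Lagrangian torus which misses that surface (Theorem \ref{X}).
\item Manifolds homeomorphic but not diffeomorphic to $\#_3(S^2\times S^2)$ and to $3\CP^2\#3\bCP^2$, each containing two disjoint square zero symplectic tori whose union has simply connected complement (Theorem \ref{B}).
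\item A manifold $X_1$ with $\pi_1=\ZZ$ and $e=4$, containing a symplectic torus which carries the generator and a disjoint symplectic surface of genus 2. Both have square zero, and removing them does not change the fundamental group (Theorem \ref{X1}).
\end{itemize}
In each case no symplectic manifold with the same fundamental group and smaller Euler characteristic contains such surfaces (Proposition \ref{sharp}).

Small exotic manifolds with $\sigma<0$ were also constructed in \cite{AP,BK2,FPS}, and Akhmedov and Park reached $e=5$ in \cite{AP2}. The closest result to Theorem \ref{X} is the recent theorem of Baldridge and Kirk \cite{BK3}, who find a genus 2 surface with simply connected complement in an exotic $\CP^2\#2\bCP^2$ and realize the cyclic groups with $e=5$. In signature zero, Baykur \cite{Bay} constructed exotic copies of $\#_3(S^2\times S^2)$ and $3\CP^2\#3\bCP^2$ containing a symplectic torus with simply connected complement. Exotic symplectic copies of $S^2\times S^2$ and $\CP^2\#\bCP^2$ were obtained from Lefschetz pencils of genus nine in \cite{pencils}. Thus the existence of exotic structures in these homeomorphism types is known. Our contribution is the surfaces and the control of their complements, which turn the manifolds into building blocks. The construction is independent of \cite{Bay,pencils}.

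The blocks give the following minimal symplectic 4-manifolds with $\sigma=0$.
\begin{itemize}
\item For every finitely presented group with $r$ relations, a manifold with that fundamental group and $e=4\lceil r/2\rceil+4$, whatever the number $g$ of generators (Theorem \ref{groups}). This should be compared with $10+6(g+r)$ in \cite{BK} and $10+4(g+r)$ in \cite{Yaz}. Some groups require $e\ge 2r-2$, even among smooth manifolds.
\item For every free group of finite rank, a manifold with $e=4$ (Corollary \ref{free}).
\item For each of the groups $\ZZ/p\oplus\ZZ/q$ and $\ZZ\oplus\ZZ/p\oplus\ZZ/q$, with $p,q\geq0$, a manifold with $e=4$ (Corollary \ref{abelian}).
\end{itemize}

Everything is deduced from one calculation, Theorem \ref{main}. Besides Luttinger surgery \cite{Lut,ADK} it uses Symington's 3-fold sum \cite{Sym}, which glues three pairs of intersecting surfaces in a cycle. When the six surfaces are tori this operation adds $3$ to $e$, and it requires their self-intersections to add up to $-3$. Three separate blowups of 4-tori would lead to $e=6$. We arrange instead that three of the tori pass through one point, so that a single blowup suffices. Elliptic curves through a point of an abelian surface are familiar from Hirzebruch's examples \cite{Hir}; our configuration has a fourth torus which is symplectic but not complex. The calculation begins with a device taken from \cite{BK,BK2}: Luttinger surgery expresses one loop as a commutator of two others, and a loop which commutes with those two must then commute with the first.

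Some questions remain open. We do not decide whether there is an exotic symplectic $\CP^2$, or a symplectic manifold with $\pi_1=\ZZ$ and $e<4$. Either would have positive signature. We also do not reach $e=4$ for the finite abelian groups which need three generators.

Section 2 collects the surgery operations. Section 3 describes the two pieces to be glued. Section 4 contains the main calculation and the simply connected examples, and Section 5 treats other fundamental groups. The first step of the calculation needs equalities of based loops, for which conjugacy would not be enough, so all loops are given in coordinates.

\section{Luttinger surgery and the 3-fold sum}

\subsection{Luttinger surgery}
Let $T$ be a Lagrangian torus in a symplectic 4-manifold $M$, with meridian $\mu$, and let $\gamma$ be the Lagrangian push off of an essential embedded curve on $T$. The {\em $1/k$ Luttinger surgery along $\gamma$} reglues a neighborhood of $T$ so that $\mu\gamma^k$ bounds a disk. We take $k=1$ unless another value is given; $k=0$ leaves $M$ unchanged. The result is symplectic, with the same form outside the neighborhood and with a Lagrangian core torus \cite{Lut,ADK}. Its fundamental group is the quotient of $\pi_1(M-T)$ by the relation $\mu\gamma^k=1$. The surgery preserves $e$ and $\sigma$, and the result is minimal if and only if $M$ is \cite{HL}.

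Disjoint Lagrangian tori with linearly independent real homology classes become symplectic after an arbitrarily small perturbation of the form \cite[Lemma 1.6]{Gompf}.

Write $\Sigma_n$ for the compact oriented surface of genus $n$ with one boundary circle. A square zero symplectic surface $S$ of positive genus has a symplectic product neighborhood $S\times D^2$. Replacing it by $S\times\Sigma_n$, with a product form, will be called {\em adding $n$ handles along $S$}. This is a symplectic sum with a product of closed surfaces. It changes $e$ by $-2n\,e(S)$ and preserves $\sigma$. It also preserves minimality, since a sum of minimal manifolds along surfaces of positive genus is minimal \cite{usher}.

We will often have a homomorphism from the fundamental group of the complement of some surfaces to a group $G$. A loop {\em dies} if its image is trivial; this depends only on its free homotopy class. Three elementary facts will be used repeatedly.
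\begin{enumerate}
\item If all but one of the boundary circles of a planar surface die, so does the last.
\item The boundary of a punctured torus dies if a nonseparating embedded loop on it dies, or if two embedded loops on it which cross once commute in $G$.
\item If the meridians of some of the surfaces die, the homomorphism factors through the fundamental group of the space with those surfaces put back. We then say that they can be {\em restored}.
\end{enumerate}

\begin{lem}\label{product}
Let $s,s^*$ be embedded curves on a surface $S$ which cross once, and let $s_1,\dots,s_m$ be disjoint nearby parallel copies of $s$. Let $\kappa_1,\dots,\kappa_m$ be embedded curves in general position on a surface $\Sigma$, whose union has connected complement, and let $w$ be a point of that complement. Then the tori $s_l\times\kappa_l\subset S\times\Sigma$ are disjoint and Lagrangian for any product form. In their complement in $s^*\times\Sigma$, their meridians lie in the normal closure of $s^*\times\{w\}$.
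\end{lem}
\begin{proof}
The first assertion is clear. The loops $s^*\times\{w\}$ for different choices of $w$ are freely homotopic. The product of $s^*$ with a short arc crossing $\kappa_l$ is an annulus bounded by two such loops. It meets $s_l\times\kappa_l$ once and misses the other tori.
\end{proof}

\subsection{Two surgeries in a product of punctured tori}
Let $H_0$ and $K_0$ be punctured tori. Let $a,b\subset H_0$ be embedded loops which cross once, at $h$, and let $a',b'\subset K_0$ be embedded loops which cross once, at $k$. Join $h$ and $k$ to the boundaries by embedded arcs which otherwise miss the loops. We use the same letters for the loops in $H_0\times\{k\}$ and $\{h\}\times K_0$, based at $(h,k)$.

\begin{lem}[Baldridge--Kirk]\label{BKlem}
There are two disjoint tori in $H_0\times K_0$, each a product of curves which miss the arcs, and Luttinger surgeries on them, such that the resulting manifold $V$ has the following properties. The group $\pi_1(V,(h,k))$ is generated by $a$ and $a'$, and its commutator subgroup contains $b$ and $b'$.
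\end{lem}
\begin{proof}
By \cite[Theorem 1]{BK}, proved in \cite{BK2}, there are such tori, parallel to $b\times b'$ and to $a\times b'$, for which the group of the complement is generated by $a,b,a',b'$. With suitable orientations of the loops, the first has meridian $[a'^{-1},a^{-1}]$ and a Lagrangian push off $b$. The second has meridian $[b^{-1},a']$ and a Lagrangian push off $a'b'a'^{-1}$. Surgeries with coefficient $-1$ give
$$b=[a'^{-1},a^{-1}],\qquad a'b'a'^{-1}=[b^{-1},a'],$$
and the conclusion follows. Any two configurations of two loops and an arc differ by a diffeomorphism, possibly reversing orientations. Since products of curves are Lagrangian for every product form, the result applies to all of them.
\end{proof}

\subsection{The 3-fold sum}\label{threefold}
This operation is due to Symington \cite{Sym}. We go through the construction because we need to prescribe the gluing maps and to follow some surfaces across them.

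Let $(W,\omega)$ be a closed symplectic 4-manifold, possibly disconnected, containing symplectic tori $S_k,S_k'$ for $k\in\ZZ/3$. Assume that $S_k$ meets $S_k'$ transversally and positively in one point, called a {\em node}, that there are no other intersections, and that
\begin{equation}\label{match}
\omega(S_k')=\omega(S_{k+1}),\qquad [S_k']^2+[S_{k+1}]^2=-1 .
\end{equation}
An isotopy of the tori supported arbitrarily near the nodes makes the intersections orthogonal \cite[Lemma 2.3]{Gompf}. There are then polar coordinates near the $k$th node with
$$\omega=dh_k\wedge d\theta_k+dh_k'\wedge d\theta_k',\qquad S_k=\{h_k=0\},\quad S_k'=\{h_k'=0\}.$$
By the symplectic neighborhood theorem they extend along each torus $S$ to a neighborhood where $\omega=\omega|_S+d(h\vartheta)$. Here $h$ is half the squared radius and $\vartheta$ is a connection form on the normal circle bundle. Adding the circle bundles $\{h=0\}$ to the complement of the tori gives a compact symplectic manifold with corners $\hat W$. It has six {\em faces} $\hat S_k,\hat S_k'$, each a circle bundle over a punctured torus, and three corner tori.

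A {\em gluing map} is a diffeomorphism $\Phi_k:\hat S_k'\to\hat S_{k+1}$ which covers an orientation preserving diffeomorphism $\phi_k:S_k'\to S_{k+1}$, reverses the circle fibers, and is given near the corner by
\begin{equation}\label{corner}
h_{k+1}'=h_k,\qquad \theta_{k+1}'=\theta_k,\qquad \theta_{k+1}=-\theta_k-\theta_k'.
\end{equation}
Every orientation preserving $\phi_k$ which matches the nodes is covered by a gluing map, after an isotopy near the node. Indeed, if $[S_k']^2=n$, a section of $\hat S_k'$ has boundary homotopic to $\theta_k'=n\theta_k$. Equation (\ref{corner}) takes this to $\theta_{k+1}=-(n+1)\theta_{k+1}'$, which bounds a section of $\hat S_{k+1}$ by (\ref{match}).

Moreover, away from the node we may prescribe $\Phi_k$ over two curves which cross once, or over a nonseparating annulus. This is because any map from such a set to $S^1$ extends to a map on the torus which is trivial near the node.

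Let $M$ be the space obtained from $\hat W$ using three gluing maps. The map $(\theta,\theta')\mapsto(-\theta-\theta',\theta)$ has order three, so the corners become a single torus
$$\Gamma=\{\theta_1+\theta_2+\theta_3=0\}.$$
The fibers of the three glued faces are the circles $\theta_k=\mathrm{const}$ on $\Gamma$. In particular, {\em any two of the three fibers generate $\pi_1(\Gamma)$}.

\begin{prop}\label{sum}
After an isotopy of the gluing maps, $M$ is a closed symplectic manifold whose form agrees with $\omega$ on the interior of $\hat W$, and $e(M)=e(W)+3$.

For each $k$ one may also specify a pair of surfaces in $\hat W$ whose boundary circles are matched by $\Phi_k$. Suppose that, in symplectic product neighborhoods $O\times D^2$ of open sets $O$ in $S_k'$ and $S_{k+1}$ away from the nodes, both have the form $(\text{point})\times D^2$, or both have the form $(\text{nonseparating curve})\times(\text{radius})$. Then they can be made to join smoothly in $M$.
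\end{prop}
\begin{proof}
Choose the tubular neighborhoods to extend the given product neighborhoods. Moser's theorem lets us make $\phi_k$ area preserving, keeping it fixed near the node and still matching the given points or curves. A curve imposes no further area condition, since it does not separate. We may then arrange that $\Phi_k$ reverses the circle action and matches the product trivializations near the given points or curves. Now $\Phi_k$ preserves the restriction of $\omega$ to the faces.

Send a point near the $k$th corner to the covector $h_k\,d\theta_k+h_k'\,d\theta_{k-1}$ in $T^*\Gamma$. These three maps are symplectic and agree under (\ref{corner}). Their images tile a neighborhood of the zero section, because $d\theta_1+d\theta_2+d\theta_3=0$. This gives a symplectic chart near $\Gamma$.

On the $k$th glued face choose a connection form $\vartheta$ which equals $d\theta_k'$ near $\Gamma$ and is the product connection near the given point or curve. By the neighborhood theorem for hypersurfaces, the two sides have collars with form $\omega|_{S_k'}+d(h\vartheta)$, one with $h\ge0$ and one with $h\le0$. The chart near $\Gamma$ and the product neighborhoods already provide such collars over parts of the face. They can be retained, since the Moser isotopy in the proof of that theorem is stationary where the collar is already in normal form. The collars define the smooth and symplectic structures along the face, and in them the given surfaces are products with the $h$ interval.

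Finally, the union of the six tori has Euler characteristic $-3$, so $e(\hat W)=e(W)+3$. The faces and corners have Euler characteristic zero.
\end{proof}

Collapsing the circle fibers of a glued face has the homotopy effect of attaching a disk bundle to it, so on fundamental groups it just kills the fiber. Collapsing all three faces gives the space obtained from $W$ by identifying the tori using the $\phi_k$.

\section{Two building blocks}

\subsection{}
Let $P$ and $Q$ be copies of $\RR^2/\ZZ^2$, with coordinates $(x_1,x_2)$ and $(y_1,y_2)$. Give $P\times Q$ the form $\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2$, for which both factors are Lagrangian. Consider the tori
\begin{align*}
A_1&=\{x_2=x_1,\ y_2=0\}, & A_2&=\{x_2=0,\ y_2=-2y_1\},\\
A_3&=\{x_2=\tfrac12,\ y_2=\tfrac12\}, & A_4&=\{x_1=0,\ y_1=0\}.
\end{align*}
Each is the product of a circle in $P$ and a circle in $Q$, and is symplectic of area 1 and square zero. We use $(x_1,y_1)$ as coordinates on $A_1,A_2,A_3$. The tori $A_1,A_2,A_4$ pass through the origin. The only other intersection points are
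$$n=(0,0;\tfrac12,0)\in A_1\cap A_2\qquad\text{and}\qquad n'=(0,\tfrac12;0,\tfrac12)\in A_3\cap A_4 .$$

Define a complex structure by $J\partial_{x_1}=\partial_{y_1}-2\partial_{y_2}$ and $J\partial_{x_2}=2\partial_{y_2}$. Then $A_1,A_2,A_4$ are complex curves. For $v=p\partial_{x_1}+q\partial_{x_2}$ we have $\omega_0(v,Jv)=(p-q)^2+q^2$. Since the factors are Lagrangian and are exchanged by $J$, it follows that $\omega_0$ tames $J$.

The first block $W_1=T^4\#\bCP^2$ is the complex blowup at the origin, with exceptional sphere $E$. We keep the names $A_k$ for the proper transforms. Let $\eta$ be a closed $(1,1)$-form supported very near $E$, positive on $E$, with $\int_E\eta=1$. Let $\psi$ be a function on $\RR/\ZZ$ with integral 1, supported near $\frac78$. For small $\epsilon>0$ the form
$$\omega=\omega_0+\epsilon\left(\eta+\psi(x_2)\,dx_2\wedge dy_1-\tfrac12\psi(y_2)\,dx_1\wedge dy_2\right)$$
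is closed and tames $J$ on $W_1$. The term $\epsilon\eta$ lowers the areas of $A_1,A_2,A_4$ by $\epsilon$, and the other two terms restore those of $A_1$ and $A_2$. Near $A_3$ the form is still $\omega_0$. We have proved the following.

\begin{prop}\label{W1}
The tori $A_1,A_2,A_3,A_4\subset W_1$ are symplectic, with squares $-1,-1,0,-1$. The first three have area $1$. Their only intersections are the transverse positive points $n$ and $n'$.\qed
\end{prop}

\subsection{}\label{surfaces}
We will glue $A_3$ either to $A_1$ or to $A_2$. From now on $i\in\{1,2\}$ is the index of the torus glued to $A_3$, and $j=3-i$. Define
\begin{align*}
A'&=\{x_2=\tfrac12,\ y_2=\tfrac{2i+1}{8}\},\qquad L=P\times\{(\tfrac18,\tfrac14)\},\\
C_0&=\begin{cases}\{(\frac12,\frac12)\}\times\{\frac12\le y_2\le1\}&\text{if } i=1,\\[2pt]
\{0\le x_2\le\frac12\}\times\{(\frac14,\frac12)\}&\text{if } i=2.\end{cases}
\end{align*}
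When $i=2$, and only then, we also use
$$\Theta=\{y_1=\tfrac18,\ \tfrac1{32}\le d\le\tfrac3{16}\}\qquad\text{and}\qquad R=\{y_1=\tfrac18,\ d=\tfrac1{16}\}\subset\Theta,$$
where $d$ is the distance from $(x_2,y_2)$ to $(\frac12,\frac12)$.

The following facts can be read off from the equations. The surfaces $A',L,C_0,R$ are pairwise disjoint. The torus $A'$ is symplectic, meets $A_4$ orthogonally in one point, and misses the other $A_k$. The tori $L$ and $R$ are Lagrangian and miss every $A_k$. The 3-manifold $\Theta$ misses $L$, $C_0$ and every $A_k$.

The annulus $C_0$ is Lagrangian and meets the $A_k$ only along its boundary. This consists of one circle on $A_i$ and one on $A_3$, both given by $x_1=\frac12$ if $i=1$ and by $y_1=\frac14$ if $i=2$. Near these circles $\omega=\omega_0$ and the surfaces are linear. Hence, in the product neighborhoods defined by $\omega_0$-orthogonal complements, $C_0$ has the form $(\text{curve})\times(\text{radius})$.

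Fix a small $\delta>0$ and take base points
$$z=(2\delta,\delta;\tfrac12-\delta,\delta),\qquad z'=(2\delta,\tfrac12-\delta;-\delta,\tfrac12-\delta)$$
near $n$ and $n'$. The adjustments near the nodes in Section \ref{threefold} are to be made on a scale much smaller than $\delta$. We use straight loops, traversed once, as follows.
$$\begin{array}{c|cccc|ccc}
\text{loop}&a_1&a_2&b_1&b_2&a_3&a_4&b_4\\ \hline
\text{base point}&z&z&z&z&z'&z'&z'\\
\text{direction}&\partial_{x_1}+\partial_{x_2}&\partial_{x_1}&\partial_{y_1}&\partial_{y_1}-2\partial_{y_2}&\partial_{x_1}&\partial_{x_2}&\partial_{y_2}
\end{array}$$
Of $b_1$ and $b_2$ we need only $b_j$.

A short translation carries the loops with index $k$ onto $A_k$. For $k\le3$ we change only $x_2,y_2$, and for $k=4$ only $x_1,y_1$. Until the last moment the loops miss all the sets defined above, and at the end they miss $E$ and the nodes. The direction of arrival lifts them to the face $\hat A_k$, where they miss $C_0$ and $A'$. We call these the {\em lifted loops}.

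\subsection{}
Let $H$ be a copy of $A_j$ and $K$ a copy of $A_4$, with their area forms and nodes. In $H\times K$, with the product form, write $H$ and $K$ also for $H\times\{n'\}$ and $\{n\}\times K$. The torus $H$ carries the translated loops $a_j,b_j$, which cross at a point $h$, and $K$ carries $a_4,b_4$, which cross at a point $k$. Join $h$ and $k$ to the nodes by short straight arcs. Let $k_F\in K$ be the point $A'\cap A_4$.

Remove from $H$ a disk around the node, and from $K$ a disk containing the node and $k_F$. Choose the disks to miss the loops and to meet each arc in a terminal segment. Apply Lemma \ref{BKlem} to the product of what remains, with $(a,b,a',b')=(a_j,b_j,a_4,b_4)$. The second block $W_2\supset V$ is the result of these two surgeries on $H\times K$. It has $e(W_2)=0$.

The square zero symplectic tori $H$, $K$ and $H'=H\times\{k_F\}$ survive in $W_2$, as do $H\times\{k\}$ and $\{h\}\times K$. The base point is $z''=(h,k)$. Sliding $k$ along its arc moves $a_j,b_j$ to lifted loops in the face $\hat H$, and sliding $h$ moves $a_4,b_4$ to lifted loops in $\hat K$.

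\section{Small simply connected symplectic manifolds}

\subsection{}\label{gluing}
Apply Section \ref{threefold} to $W_1\sqcup W_2$ with the pairs
$$(S_1,S_1')=(A_j,A_i),\qquad (S_2,S_2')=(A_3,A_4),\qquad (S_3,S_3')=(K,H).$$
Each gluing joins a torus of square $-1$ to a torus of square zero and the same area, so (\ref{match}) holds.

Glue $A_4$ to $K$ and $H$ to $A_j$ by the identity maps, covered by gluing maps which match the lifted loops with the same names.

Glue $A_i$ to $A_3$ by $\phi(x_1,y_1)=(x_1,f(y_1))$, adjusted near the node. Here $f$ is an orientation preserving diffeomorphism of the circle with $f(y)=y+\frac12$ for $|y-\frac12|\le 10\delta$, and
$$f(\tfrac78)=\tfrac78\ \text{ if } i=1,\qquad f(\tfrac14)=\tfrac14\ \text{ if } i=2 .$$
This map matches the nodes, the two circles of $\partial C_0$, and the translated loops $a_i$ and $a_3$ with their base points.

To lift $\phi$, frame the normal bundles of $A_i-E$ and $A_3$ by the $(x_2,y_2)$-plane. The normal directions of the lifted loops and of $C_0$ are as follows.
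$$\begin{array}{c|cc|cc}
&a_i&C_0\text{ at }A_i&a_3&C_0\text{ at }A_3\\ \hline
i=1&(-1,1)&(0,-1)&(-1,-1)&(0,1)\\
i=2&(1,-1)&(1,0)&(-1,-1)&(-1,0)
\end{array}$$
If $i=1$, the two curves on $A_1$ cross once, and over their union we prescribe the gluing map to be the reflection which reverses $y_2$. If $i=2$, they bound the annulus $\frac14\le y_1\le\frac12-\delta$ in $A_2$, which misses $n$ and $E$. Over this annulus we prescribe the reflection which reverses $x_2$. In both cases the gluing map matches the lifted loops $a_i,a_3$ and the two ends of $C_0$.

Let $M_i$ be the resulting symplectic manifold. By Proposition \ref{sum}, $e(M_i)=4$. The tori $A'$ and $H'$ join to form a symplectic surface $F$ of genus 2 and square zero. The annulus $C_0$ closes up to a Lagrangian torus $C$, and the segment
$$\{(\tfrac12,\tfrac12)\}\times\{y_1=\tfrac78,\ \tfrac12\le y_2\le1\}\ \ (i=1),\qquad
\{x_1=0,\ 0\le x_2\le\tfrac12\}\times\{(\tfrac14,\tfrac12)\}\ \ (i=2)$$
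closes up to a curve $c\subset C$. Define $Z_i$ to be the result of Luttinger surgery on $C$ along $c$.

\subsection{}
We can now state the central result.

\begin{thm}\label{main}
The symplectic manifolds $Z_1$ and $Z_2$ have $e=4$. Each contains a square zero symplectic surface $F$ of genus 2 and a disjoint Lagrangian torus $L$, and $Z_2$ contains a second Lagrangian torus $R$ disjoint from both.
\begin{enumerate}
\item Inclusion induces an isomorphism $\pi_1(Z_1-(F\cup L))\cong\pi_1(Z_1)\cong\ZZ$. The group is generated by the $x_1$-circle of $L$.
\item Inclusion induces an isomorphism $\pi_1(Z_2-(F\cup L\cup R))\cong\pi_1(Z_2)\cong\ZZ^2$. The $x_1$-circle and the $x_2$-circle of $L$ form a basis. The $x_1$-circle of $R$ maps to the first basis element, and the circle $x_1=\mathrm{const}$ of $R$ maps to zero.
\item The loop $b_1$ and the meridian of $F$ are nullhomotopic in $Z_2-(F\cup L\cup\Theta)$.
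\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be the group of the complement in (1) or (2). It is a quotient of the fundamental group of the complement in $M_i$ of the same surfaces and of $C$.

We first identify the base points. The translations and slides which define the lifted loops give three short paths, joining $z$ to $z'$, $z'$ to $z''$ and $z''$ to $z$. Each crosses one face, and transports the loops matched on that face to each other. The three paths form a loop which is homotopic into the corner torus $\Gamma$. Inserting a power of the fiber of a face into its path does not affect the transport, because the fiber commutes with the lifted loops. For the last two paths this commutation takes place in the complement of all the removed surfaces. Their two fibers generate $\pi_1(\Gamma)$, so we may assume that the three paths form a nullhomotopic loop. We use them to regard $z,z',z''$ as one base point. Then $a_j,b_j,a_4,b_4$ denote the same elements of $G$ in both blocks, and $a_i=a_3$.

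\medskip
\noindent{\em Step 1. The element $a_i=a_3$ commutes with $b_j$ and $b_4$.}
The copies of $P$ through $z$ and $z'$ miss all the $A_k$ and all the removed surfaces. The first contains $a_1,a_2$ and the second contains $a_3,a_4$. Thus $a_i=a_3$ commutes with both $a_j$ and $a_4$. By Lemma \ref{BKlem}, $b_j$ and $b_4$ are words in $a_j$ and $a_4$.

\medskip
\noindent{\em Step 2. The fiber of the face $\hat A_i=\hat A_3$, the meridian of $C$, and the curve $c$ die.}
The torus
$$\Delta=\{x_2=\tfrac12-\delta,\ y_1=-\delta\}$$
contains $z'$ and the loops $a_3,b_4$. It meets $A_1$ transversally in one point and misses the other $A_k$ and $A',L,C_0,R$. By Step 1 the meridian of $A_1$ dies. When $i=1$ this is the required fiber.

When $i=2$, consider also the torus $\{x_2=y_2=\delta\}$, which contains $z$ and the loops $a_2,b_1$. It meets $A_4$ transversally in one point and misses all the other surfaces. So the meridian of $A_4$ dies as well. The meridians of $A_1$ and $A_4$ are the fibers of two different faces. They generate $\pi_1(\Gamma)$, so all three fibers die.

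In either case, take a curve on $A_3$ which crosses $\partial C_0$ once. The torus over it in $\hat A_3$ meets $C$ transversally once, misses the other removed surfaces, and contains a fiber. Hence the meridian of $C$ dies, and the surgery relation kills $c$. From now on we restore $C$, and collapse each face whose fiber is known to die.

\medskip
\noindent{\em Step 3. The elements $a_j$ and $a_4$ commute.}
Suppose $i=1$, and let $I=\{\frac78\}\times[\frac12,1]\subset Q$. The set $P\times I$ contains $c$ and misses $A_2,A_4,A'$ and $L$. One of its ends contains a circle of $A_1$ in the direction $\partial_{x_1}+\partial_{x_2}$, and the other contains a circle of $A_3$ in the direction $\partial_{x_1}$. These circles pass through the ends of the segment $c$ and are identified by $\phi$. So the images of their classes in $\pi_1(P\times I)$ are conjugate by $c$, and hence are equal in $G$. Their difference, the $x_2$-circle, dies. The segment in $Q$ from $(\frac78,\frac12)$ to $(1-\delta,\frac12-\delta)$ misses the projections of $A_2,A_4,A'$ and $L$. Moving the $x_2$-circle along it shows that $a_4=1$.

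Suppose $i=2$. All three faces are collapsed, so $n$ and $n'$ have become one point, to which we move the base point. Let $t$ be the following path in $W_1$ from $n$ to $n'$, with $x_1=0$ throughout. It runs in $A_2$ from $y_1=\frac12$ down to $y_1=\frac14$, crosses $C_0$ along $c$, and runs in $A_3$ from $y_1=\frac14$ up to $y_1=1$. Since $f([\frac14,\frac12])=[\frac14,1]$, the map $\phi$ identifies the first part with the reverse of the last. Thus $t$ is a loop conjugate to $c$, and it dies.

The projection of $t$ to $Q$ is an arc $I$ contained in $\{\frac14\le y_1\le1,\ 0\le y_2\le\frac12\}$, so $P\times I$ misses $A'$, $L$ and $\Theta$. Both $a_1$ and $ta_4t^{-1}$ come from the abelian group $\pi_1(P\times I,n)$. Hence $a_1$ and $a_4$ commute in $G$.

\medskip
\noindent{\em Step 4. The loops $b_j,b_4$, all three fibers, and the meridians of $F$ and $L$ die.}
By Step 3 and Lemma \ref{BKlem} the image of $\pi_1(V)$ is abelian, so $b_j=b_4=1$. The torus $H\times\{k\}$ contains $b_j$ and meets only $K$, in one point. So the meridian of $K$ dies. Together with Step 2 this kills $\pi_1(\Gamma)$.

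The torus $\{h\}\times K$ meets $H$ once and $F$ once. Cutting it along $b_4$ shows that the meridian of $F$ dies. The copy of $Q$ through $z$ contains $b_j$, meets $L$ once, and misses $R$. So the meridian of $L$ dies.

When $i=2$, every surface and homotopy used up to this point misses $\Theta$. The same steps therefore apply with $\Theta$ removed in place of $R$, which proves (3).

\medskip
\noindent{\em Step 5. If $i=2$, the meridian of $R$ dies.}
All other surfaces can now be restored. The loop $b_4$ can be moved inside $\{y_1=-\delta\}$, which misses $R$, into the copy of $Q$ through $z$. Since $b_1$ and $b_4$ die, every loop in that torus dies. A short translation shows that the circle $x_1=2\delta$ of $A_2$ dies. So does its image under $\phi$, the circle $x_1=2\delta$ of $A_3$.

The latter is one boundary circle of the annulus $\{(2\delta,\frac12)\}\times\{0\le y_2\le\frac12\}$. The other boundary circle is homotopic to $b_1$ in $\{0\le y_2\le\delta\}$, which misses $R$. The annulus meets $R$ transversally in the single point $y=(\frac18,\frac7{16})$. Hence the meridian of $R$ dies.

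\medskip
\noindent{\em Step 6. Conclusion.}
All the meridians die, so $G\to\pi_1(Z_i)$ is an isomorphism. Moreover $G$ is a quotient of the fundamental group of the collapsed space. This space is the union of $W_1/\phi$ and $W_2$ along the connected set $H\cup K$. The group of $W_1/\phi$ is generated by $\pi_1(W_1)$ and a conjugate of $c$. The group of $W_2$ is generated by $a_j$ and $a_4$, which come from $H\cup K$. By the Seifert--Van Kampen theorem $G$ is therefore a quotient of
$$\pi_1(W_1)=\pi_1(P)\times\pi_1(Q).$$
The loops $b_j$ and $b_4$ generate $\pi_1(Q)$, and $a_4=1$ when $i=1$. So $G$ is cyclic, generated by the $x_1$-circle, if $i=1$, and is a quotient of $\pi_1(P)$ if $i=2$.

There are no further relations. The $i+1$ removed surfaces are disjoint and have square zero. Their meridians bound in the complement, so they have dual classes and are linearly independent. Hence the second Betti number of $Z_i$ is at least $2i+2$. Since $e(Z_i)=4$, the first Betti number is at least $i$, and $G\cong\ZZ^i$. The assertions about $L$ and $R$ follow from their positions in $P\times Q$.
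\end{proof}

In the terminology of \cite{ABBKP}, part (2) implies that $(Z_2,R,L)$ is a telescoping triple.

\subsection{}
Surgery on the remaining tori gives the first of the blocks announced in the introduction.

\begin{thm}\label{X}
There are minimal symplectic manifolds $X$ and $X'$, homeomorphic but not diffeomorphic to $S^2\times S^2$ and $\CP^2\#\bCP^2$ respectively. Each contains a square zero symplectic surface $F$ of genus 2 with simply connected complement. Each also contains a nullhomologous Lagrangian torus $T$, disjoint from $F$, such that the complements of $T$ and of $F\cup T$ have fundamental group $\ZZ$.
\end{thm}

\begin{proof}
Let $Y$ be obtained from $Z_2$ by Luttinger surgery on $L$ along the $x_2$-circle, and let $X$ be obtained from $Y$ by surgery on $R$ along the $x_1$-circle. Let $X'$ be obtained from $Z_1$ by surgery on $L$ along the $x_1$-circle. By Theorem \ref{main} each surgery just kills its curve, so $X-F$ and $X'-F$ are simply connected. Let $T$ be the core of the last surgery. Its complement has group $\ZZ$, whether or not $F$ is removed. In a simply connected manifold this forces $[T]=0$.

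Both manifolds have $e=4$, so their second homology has rank two. An almost complex 4-manifold has $e+\sigma\equiv0\pmod 4$, so $\sigma=0$.

To find the parity we use the torus $\Delta$ of Step 2, which meets $A_1$ once. In $X$ the torus $A_1$ is glued to $H$, so $\Delta$ joins a parallel copy of $K$ to form a surface of square zero. This surface meets $F$ once. Hence the form of $X$ is even.

In $X'$, orient $\Delta$ so that $\Delta\cdot A_1=-1$, and tube it to $E$ along an arc of $A_1$ which misses $n$ and $\partial C_0$. The result has square $-1$, misses $A_1$ and $A_3$, and meets $A_2$ and $A_4$ once each. It joins parallel copies of $K$ and $H$ to form an immersed surface of square $-1+2=1$. Hence the form of $X'$ is odd. In both cases the surfaces miss $C,L,R$, and by general position they miss the surgery tori in $W_2$. Freedman's theorem \cite{Freedman} now gives the homeomorphisms.

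The class of $F$ is primitive, because its complement is simply connected. In $S^2\times S^2$ and in $\CP^2\#\bCP^2$ every primitive class of square zero is represented by an embedded sphere. A symplectic surface minimizes genus in its homology class \cite{OS}, so $X$ and $X'$ are not diffeomorphic to these manifolds.

The manifold $X$ is minimal since its form is even. Suppose that $X'$ contained a symplectic sphere of square $-1$, in a class $u$. The canonical class has square $2e+3\sigma=8$ and pairs to $-1$ with $u$. It therefore equals $3v+u$, where $v$ generates $u^\perp$. The only primitive square zero class which pairs to $2$ with it is $v+u$. So $[F]=v+u$ by adjunction, and $F\cdot u=-1$. Choose a tame almost complex structure for which $F$ is holomorphic. The class of a symplectic $-1$ sphere is represented by a union of holomorphic spheres for every tame structure \cite{McD}. Positivity of intersections gives $F\cdot u\geq0$, a contradiction.
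\end{proof}

It follows that $Z_1$, $Z_2$, $Y$, and all manifolds obtained from them by Luttinger surgery are minimal and have signature zero. A symplectic sum with $X$ along $F$ kills the fundamental group of any square zero symplectic surface of genus 2. It adds $8$ to $e$ and leaves $\sigma$ unchanged.

\subsection{}
Baldridge and Kirk derive their block $B$ from their block $X$ by a sum with a product of surfaces. The same method applies here, and the case $n=1$ below is the replacement for $B$.

\begin{thm}\label{B}
For every $n\ge1$ there are minimal symplectic manifolds homeomorphic but not diffeomorphic to $\#_{2n+1}(S^2\times S^2)$ and to $(2n+1)\CP^2\#(2n+1)\bCP^2$ with the following property. Each contains $2n$ tori and a symplectic surface of genus 2, pairwise disjoint and of square zero, whose union has simply connected complement. The tori may be taken to be Lagrangian or symplectic.
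\end{thm}

\begin{proof}
Add $n$ handles along $F$ in $X$ or $X'$. This gives $e=4n+4$ and $\sigma=0$. Let $e_1,\dots,e_{2n}$ be standard curves on $\Sigma_n$, and let $s,s^*$ and $s',s'^*$ be disjoint standard pairs of curves on $F$. Consider the $4n$ Lagrangian tori $s_l\times e_l$ and $s_l'\times e_l$, and a surface $F\times\{w\}$ which misses them.

Every loop in $F\times\partial\Sigma_n$ dies in the complement of these surfaces, by Theorem \ref{X}. Lemma \ref{product}, applied to $\Sigma_n-\{w\}$, shows that the meridians of all the tori die. Perform surgery on each $s_l'\times e_l$ along $e_l$. This kills the $e_l$, which together with the boundary normally generate $\pi_1(\Sigma_n-\{w\})$. So the complement of $F\times\{w\}$ and the tori $s_l\times e_l$ becomes simply connected. In particular these tori are linearly independent and can be made symplectic.

The tori $s_l\times e_l$ have dual square zero tori in $s^*\times\Sigma_n$. A surface in $X$ or $X'$ which meets $F$ once extends, by a copy of $\Sigma_n$, to a dual of $F\times\{w\}$ with the same square. These $4n+2$ classes have unimodular intersection matrix, so they form a basis. The form therefore has the parity of that of $X$ or $X'$, and Freedman's theorem applies. A symplectic manifold with $b^+>1$ has a nonzero Seiberg--Witten invariant \cite{taubes}, while the invariants of the connected sums vanish.
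\end{proof}

We now show that the blocks cannot be made smaller. Part (3) concerns the manifold constructed in the next section.

\begin{prop}\label{sharp}
Let $M$ be a closed symplectic 4-manifold.
\begin{enumerate}
\item If $M$ is simply connected and contains a square zero symplectic surface, then $e(M)\ge4$.
\item If $M$ contains two disjoint square zero tori, each symplectic or Lagrangian, whose union has simply connected complement, then $e(M)\ge8$.
\item If $\pi_1(M)=\ZZ$ and $M$ contains disjoint square zero symplectic surfaces of genus 1 and 2, then $e(M)\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
An isotropic subspace of dimension $m$ in $H_2(M;\RR)$ forces $b^+,b^-\ge m$. This gives (1). It also gives (3): both classes are nonzero, and the canonical class pairs with them to $0$ and $2$, so they are independent.

In (2), $M$ is simply connected and the tori span a primitive isotropic sublattice $\Lambda$ of rank two. Since $b^+$ is odd, $e(M)<8$ would force $b^+=3$ and $b^-=2$. The canonical class would then have square $2\cdot7+3=17$. But it lies in $\Lambda^\perp$, and $\Lambda^\perp/\Lambda$ is positive definite and unimodular of rank one. This is impossible, as $17$ is not a square.
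\end{proof}

\section{Other fundamental groups}

Let $Y$ be the manifold in the proof of Theorem \ref{X}. Write $R=\alpha\times\rho$, where $\alpha$ is the $x_1$-circle and $\rho$ is the circle $d=\frac1{16}$. By Theorem \ref{main}, $\pi_1(Y-(F\cup R))$ is infinite cyclic, generated by $\alpha$. The loop $\rho$ and the meridians of $F$ and $R$ die in it. The class of $R$ is nonzero over $\RR$, so we may perturb the form to make $R$ symplectic. Adding $m$ handles along $R$ then gives a manifold with fundamental group $\ZZ\alpha\times\pi_1(\hat\Sigma_m)$, where $\hat\Sigma_m$ is the closed surface of genus $m$.

All the manifolds below come from $Z_2$ by Luttinger surgeries, small perturbations and adding handles. They are therefore minimal and have signature zero.

\subsection{Infinite cyclic fundamental group}

The manifold $Y$, with $T=R$, already has all the properties in the next theorem except the last. That property is part of the corresponding theorem in \cite{BK}.

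\begin{thm}\label{X1}
There is a minimal symplectic manifold $X_1$ with $\pi_1(X_1)=\ZZ$, $e=4$ and $\sigma=0$, containing disjoint square zero symplectic surfaces $T$ and $F$ of genus 1 and 2. The inclusion $X_1-(T\cup F)\subset X_1$ induces an isomorphism on fundamental groups. One basis element of $\pi_1(T)$ maps to a generator and the other maps to the identity. The image of $\pi_1(F)$ is trivial.
\end{thm}

\begin{proof}
Add one handle along $R\subset Y$. Let $u,v$ be standard curves on $\Sigma_1$, and let $v'$ be a nearby parallel copy of $v$. For distinct points $p,q\in\rho$ consider the Lagrangian tori $T_u=\alpha\times\{p\}\times u$ and $T_v=\alpha\times\{q\}\times v$. Let $T$ be the product of $\alpha$ with the graph of a diffeomorphism $\rho\to v'$ which takes $p$ to a point off $u$. It is symplectic, has square zero, and misses $T_u$ and $T_v$. Define $X_1$ by surgery on $T_u$ along $u$ and on $T_v$ along $\alpha$.

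We work in $\pi_1(X_1-(T\cup F))$. The loop $\rho\times\{w\}$ dies whenever $w$ is in the component of $\Sigma_1-(u\cup v\cup v')$ containing the boundary. That component lies on both sides of $u$. As in Lemma \ref{product}, the meridian of $T_u$ dies, and therefore so does $u$. A copy of $\Sigma_1$ next to $T_u$ meets $T$ once and is bounded by a meridian of $R$. Cutting it along $u$ shows that the meridian of $T$ dies. After restoring $T$, Lemma \ref{product} shows that the meridian of $T_v$ dies.

The group is thus $(\ZZ\alpha\oplus\ZZ u\oplus\ZZ v)/\langle\alpha,u\rangle=\ZZ v$. The torus $T$ carries $\alpha$ and $v$, and the image of $\pi_1(F)$ lies in the subgroup generated by $\alpha$.
\end{proof}

\subsection{Finitely presented groups}

In \cite{Gompf,BK} each relation is imposed by a sum along a symplectic torus. We use the Lagrangian tori of Theorem \ref{B} instead, after stretching them along the relators. Each handle added along $F$ costs $4$ and supplies two such tori.

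\begin{thm}\label{groups}
Let $G$ have a finite presentation with $r$ relations. There is a minimal symplectic 4-manifold with fundamental group $G$, signature zero, and
$$e=4\lceil r/2\rceil+4 .$$
\end{thm}

\begin{proof}
We may assume that the presentation has $g\ge1$ generators. Let $u_1,v_1,\dots,u_g,v_g$ be standard curves on $\Sigma_g$. Killing the $u_l$ in $\pi_1(\hat\Sigma_g)$ leaves a free group of rank $g$. Represent the relators by immersed curves. At each self-crossing take a connected sum with a torus, and use it as a bridge to remove the crossing. This gives a surface $\Sigma_m$ with embedded curves $w_1,\dots,w_r$, which may meet one another. Let $\kappa_1,\dots,\kappa_N$ be the $u_l$ together with a standard pair of curves on each new torus, and put $\kappa_0=v_1$. Then $\kappa_0\cup\dots\cup\kappa_N$ has connected complement, and $G$ is the quotient of $\pi_1(\hat\Sigma_m)$ by $\kappa_1,\dots,\kappa_N,w_1,\dots,w_r$. Put $n=\lceil r/2\rceil$.

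\medskip
\noindent{\em The manifold.}
Near $\Theta\subset Y$, use symplectic polar coordinates $(\tau,\theta)$ about $(\frac12,\frac12)$ in the $(x_2,y_2)$-plane, with $\theta=0$ on $A'$. Since $\Theta$ deformation retracts to $R$ and $[R]\ne0$, the closed form $dx_1\wedge d\theta$ extends from a neighborhood of $\Theta$ to $Y$. Add a small multiple of the extension to the symplectic form. Near $\Theta$ the new form is
$$dx_1\wedge d\lambda+d\tau\wedge d\theta,\qquad \lambda=y_1+\epsilon'\theta .$$
We use the function $\lambda$ only near $\theta=0$. It is a Hamiltonian for the circle action which translates $x_1$.

In these coordinates the form has constant coefficients, and $R$ and $F$ are linear and symplectic. Orthogonal complements give product neighborhoods $R\times D^2$ and $O\times D^2$, where $O\subset A'$ is a thin annulus around $F\cap\Theta$. In both of them the circle acts only on the first factor, and $\lambda$ depends only on the first factor. Since $O$ does not separate $F$, its product neighborhood extends to one of $F$. Use these neighborhoods to add $m$ handles along $R$ and $n$ handles along $F$. The result $Y'$ has $e=4n+4$. By the Seifert--Van Kampen theorem, killing $\alpha$ in $\pi_1(Y')$ gives $\pi_1(\hat\Sigma_m)*\pi_1(\hat\Sigma_n)$.

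\medskip
\noindent{\em The tori.}
Before the handles are added, the level set $\lambda=\frac18$ meets each of $R$ and $F$ in one orbit. In its orbit space, take a thin disk around the segment $\theta=0$ which joins these two orbits. The circle action and $\lambda$ extend over the handles, and the disk becomes a surface $\Sigma$ containing $\Sigma_m$ and $\Sigma_n$. The same holds at nearby levels. The preimage of an embedded curve of $\Sigma$ in any of these levels is a Lagrangian torus.

Let $e_1,\dots,e_{2n}$ be standard curves on $\Sigma_n$. For $l\le r$, take an embedded curve on $\Sigma_n$ which crosses $e_l$ once and misses the other standard curves. Join it to $w_l$ by a band which misses all the $e_1,\dots,e_{2n}$, to obtain an embedded curve $\gamma_l\subset\Sigma$. We perform Luttinger surgery on three families of tori.
\begin{enumerate}
\item[(a)] The tori $s_l\times e_l\subset F\times\Sigma_n$, along $e_l$, for $l\le 2n$. Here the $s_l$ are parallel copies of $a_1$ in the half $H'$ of $F$.
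\item[(b)] The preimages of the $\gamma_l$ in $r$ distinct levels of $\lambda$, along lifts of the $\gamma_l$.
\item[(c)] The tori $\alpha\times\{p_l\}\times\kappa_l\subset R\times\Sigma_m$, where the $p_l\in\rho$ are distinct and far from $\theta=0$. The surgery is along $\alpha$ for $l=0$ and along $\kappa_l$ for $l\ge1$.
\end{enumerate}
All these tori are disjoint.

\medskip
\noindent{\em The group.}
We claim that every meridian dies in the fundamental group of the surgered manifold. Outside the handles, the tori lie in a thin neighborhood of $\Theta$. By Theorem \ref{main}(3), $b_1$ and the meridian of $F$ still die. Sliding $k$ to $k_F$ along the arc and through the disk removed from $K$ shows that any push off of the curve $b_1\subset H'$ dies. Lemma \ref{product}, with $s^*=b_1$, proves the claim for family (a). We restore those tori.

The surgery relations now kill $\{y\}\times e_l$ for all $y$ in the connected set $F-O$. Let $\beta$ be the circle $x_1=\frac12$ in $A'$, which crosses $O$ once. For $l\le r$ the torus $\beta\times e_l$ meets the $l$th torus of family (b) transversally once, and misses the rest of (b) and (c). This proves the claim for (b), and we restore those tori too. The loop $\rho$ dies in $Y-(F\cup R)$, so Lemma \ref{product} with $s^*=\rho$ proves the claim for (c).

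The fundamental group is therefore the quotient of $\pi_1(Y')$ by the surgery curves. Killing $\alpha$ and the $e_l$ leaves $\pi_1(\hat\Sigma_m)$, in which $\gamma_l$ is conjugate to $w_l$. The remaining relations give $G$.
\end{proof}

Taking $r=0$ gives the following.

\begin{cor}\label{free}
Every free group of finite rank is the fundamental group of a minimal symplectic 4-manifold with $e=4$ and $\sigma=0$.\qed
\end{cor}

\noindent{\bf Remark.} As a function of $r$, the bound in Theorem \ref{groups} is within $8$ of the best possible, by a standard argument. Let $G$ have an aspherical presentation with two generators and $r$ relations, for instance a $C'(1/6)$ presentation without proper powers. If $M$ is a closed oriented 4-manifold with group $G$, then $H^2(G;\RR)$ injects into $H^2(M;\RR)$. Its image is isotropic, since $H^4(G;\RR)=0$. Hence $e(M)\ge2e(G)=2r-2$. We do not determine the optimal additive constant.

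\subsection{Abelian groups}

\begin{cor}\label{abelian}
For all $p,q\ge0$, each of $\ZZ/p\oplus\ZZ/q$ and $\ZZ\oplus\ZZ/p\oplus\ZZ/q$ is the fundamental group of a minimal symplectic 4-manifold with $e=4$ and $\sigma=0$.
\end{cor}

\begin{proof}
For the first group, start with $Z_2$. Perform $1/p$ surgery on $L$ along the $x_2$-circle and $1/q$ surgery on $R$ along the $x_1$-circle, and apply Theorem \ref{main}(2).

For the second, add one handle along $R\subset Y$, which gives the group $\ZZ\alpha\oplus\ZZ u\oplus\ZZ v$. By Lemma \ref{product}, the tori $T_u$ and $T_v$ in the proof of Theorem \ref{X1} have trivial meridians in their common complement. Perform $1/p$ surgery on $T_u$ along $u$ and $1/q$ surgery on $T_v$ along $v$.
\end{proof}

A symplectic 4-manifold whose fundamental group is finite or infinite cyclic has $e+\sigma\ge4$, since $e+\sigma$ is then a positive multiple of $4$. For these groups the manifolds of Corollary \ref{abelian} therefore have the least Euler characteristic among all symplectic manifolds with $\sigma\le0$.

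\end{document}
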